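\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Consecutive integers and the $abc$ error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $abc$ conjecture does not admit a logarithmic error term even for the triples $(1,n,n+1)$. In fact, there is $c>0$ such that the radical of $n(n+1)$ is less than $n\exp(-c(\log\log n)^2)$ for infinitely many $n$. Earlier constructions saved a single factor of $\log n$. The same saving holds for the values of every separable polynomial of degree at least $2$ with a rational root. All results are unconditional.
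\end{abstract}

\maketitle

\section{Introduction}

In 1986, Stewart and Tijdeman \cite{ST} proved the following limitation on the $abc$ conjecture. Here $\rad(m)$ is the product of the primes dividing $m$.

\begin{theorem}[Stewart--Tijdeman]\label{ThmST}
There is $\kappa>0$ such that infinitely many triples of coprime positive integers with $a+b=c$ satisfy
$$
\rad(abc)<c\cdot\exp\left(-\kappa\frac{\sqrt{\log c}}{\log\log c}\right).
$$
\end{theorem}

Thus the factor $c^{\epsilon}$ in the conjectured bound $\rad(abc)\gg_\epsilon c^{1-\epsilon}$ cannot be replaced by a power of $\log c$. The value of $\kappa$ was improved by van Frankenhuysen \cite{vF} and by Bright \cite{Bright}, and a precise prediction for the error term is given in \cite{RST}.

These constructions give no information on the basic case $a=1$. For that case there is the example $n+1=3^{2^k}$ of Jastrzebowski and Spielman (cf. \cite{Lang}), in which $2^k$ divides $n$, so that
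$$
\rad(n(n+1))\ll \frac{n}{\log n}.
$$
Many further families are known; see the survey \cite{MM} and the general constructions in \cite{ABHS}. To our knowledge, no saving of larger order than $\log n$ has been proved for any of them. This leaves open whether consecutive integers obey a much stronger inequality than general triples do.

\begin{question}[Logarithmic error term for consecutive integers]\label{QLog}
Is there $A>0$ such that $\rad(n(n+1))\gg n/(\log n)^A$ for all $n\ge 2$?
\end{question}

We will show that the answer is no: infinitely many $n$ satisfy
\begin{equation}\label{EqMain}
\rad(n(n+1))<n\cdot\exp\left(-\frac{(\log\log n)^2}{4000}\right).
\end{equation}
The constant has not been optimized. The proof is in Section \ref{SecMain}. Before that, in Section \ref{SecBack}, we place the question in the setting of polynomial values and explain why the method behind Theorem \ref{ThmST} does not apply.

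The estimate \eqref{EqMain} is a case of Theorem \ref{ThmMain1}, which covers every separable polynomial of degree at least $2$ having a rational root. Corollary \ref{CoroGap} is an application to gaps between integers with the same prime factors. Theorem \ref{ThmMain2} shows that any given power of $\log n$ can be saved with a fixed finite set of primes.

Section \ref{SecIrr} contains two qualitative complements. The first is that the $\epsilon$ in the conjectured lower bound for radicals of polynomial values is needed for every separable polynomial of degree at least $2$. The second is the analogue, for three or more primes, of a statement that Erd\H{o}s asked about for the primes $2$ and $3$.

\section{Error terms for polynomial values}\label{SecBack}

Let $f\in\Z[x]$ be separable of degree $d\ge 2$. By work of Langevin \cite{Langevin} and Granville \cite{Granville}, the $abc$ conjecture implies that for every $\epsilon>0$ and all large $n$ we have
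\begin{equation}\label{EqLG}
\rad(f(n))\gg_{f,\epsilon} n^{d-1-\epsilon}.
\end{equation}
There is an unconditional counterpart. For a finite set of primes $S$ and an integer $m\ne0$, let $[m]_S$ be the largest divisor of $m$ composed of primes in $S$. The $p$-adic form of Roth's theorem gives, for all large $n$,
\begin{equation}\label{EqMahler}
[f(n)]_S\ll_{f,S,\epsilon} n^{1+\epsilon}.
\end{equation}
Estimates of this type go back to Mahler. See Bugeaud, Evertse and Gy\H{o}ry \cite{BEG}, where the exponent $1$ is also shown to be best possible. Concerning the error term in \eqref{EqMahler}, Erd\H{o}s \cite{Erdos} asked whether
\begin{equation}\label{EqErdos}
\limsup_{n\to\infty}\frac{[n(n+1)]_S}{n\log n}=\infty
\end{equation}
holds for $S=\{2,3\}$.

Theorem \ref{ThmST} comes from the fact that a group of large rank contains very good approximations to the identity. Let $a_1,\dots,a_w$ be integers coprime to $M$. By the box principle there is a non-zero $e\in\Z^w$ with $|e_i|\le M^{1/w}$ and
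$$
a_1^{e_1}\cdots a_w^{e_w}\equiv 1\pmod M.
$$
If the $a_i$ are multiplicatively independent and $M$ is a power of a fixed prime, then the numerator, the denominator and their difference form a triple with a saving of order $(\log c)^w$. One then lets $w$ grow.

To obtain consecutive integers, all the $e_i$ must have the same sign, and counting alone cannot arrange this. For instance, if the $a_i$ are all congruent to one primitive root modulo $M$, then a non-zero solution with $e_i\ge0$ has $\sum e_i\ge\varphi(M)$. Sign conditions are known to cause a real loss in Dirichlet's theorem; see \cite{Schmidt, Roy}.

We therefore use generators for which such degeneracy can be excluded, namely $1+z,1+2z,\dots,1+wz$ with $z$ divisible by a high power of a prime $p$. The tool is Hermite--Pad\'e approximation to logarithms. This is classical (see \cite{Mahler, RT}), and we claim no novelty for the shape of the linear forms in Lemma \ref{LemmaForms}. What we need is their exact $p$-adic valuation, together with bounds that are uniform in $w$. Optimal measures for linear forms in real logarithms of rational numbers have recently appeared in \cite{Chud}. Those measures are ineffective, whereas in \eqref{EqMain} the number of logarithms must grow with $n$ at a definite rate.

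\section{Large rank and small radicals}\label{SecMain}

Let $p$ be a prime and let $v$ be the $p$-adic valuation. For non-zero $\mu\in\Q_p$ we write $N(\mu)=p^{v(\mu)}$. We put $d_m=\lcm(1,\dots,m)$ and recall Chebyshev's bound $d_m\le 4^m$.

Throughout this section, $a$ and $w$ are positive integers with $p\nmid a$, while $q$ and $r$ are powers of $p$ satisfying
\begin{equation}\label{EqParam}
q\ge 2^{10w}a\qquad\mbox{and}\qquad r\ge 2.
\end{equation}
Set $z=aq$. The $p$-adic logarithm is an isomorphism from $1+q\Z_p$ onto $q\Z_p=z\Z_p$, and it satisfies $v(\log\xi)=v(\xi-1)$ there. We write $\lambda_i=\log(1+iz)\in z\Z_p$ for $0\le i\le w$, so that $\lambda_0=0$.

\begin{lemma}\label{LemmaForms}
For each $1\le k\le w$ there are integers $b_{k,0},\dots,b_{k,w}$ of absolute value at most $q^{2r}$ such that the numbers
$$
\mu_k=b_{k,0}z+\sum_{i=1}^w b_{k,i}\lambda_i
$$
are non-zero and satisfy
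$$
q<N(\mu_1)\le q^{3r},\qquad 1<\frac{N(\mu_{k+1})}{N(\mu_k)}\le q^{2r}\quad(1\le k<w),\qquad N(\mu_w)\ge q^{rw}.
$$
\end{lemma}

\begin{proof}
Fix $k$ and consider the partial fraction expansion
$$
\Phi(t):=\left(\frac{k!}{t(t-1)\cdots(t-k)}\right)^r=\sum_{i=0}^k\sum_{l=0}^{r-1}\frac{c_{i,l}}{(t-i)^{l+1}}.
$$
The number $c_{i,l}$ is the coefficient of $y^{r-1-l}$ in
$$
y^r\Phi(i+y)=\pm\binom{k}{i}^r\prod_{\substack{0\le j\le k\\ j\ne i}}\left(1+\frac{y}{i-j}\right)^{-r}.
$$
This series is majorized by $2^{kr}(1-y)^{-kr}$. Hence
\begin{equation}\label{EqC}
d_w^{r-1}c_{i,l}\in\Z\qquad\mbox{and}\qquad |c_{i,l}|\le 2^{2kr+r}\le 8^{wr}.
\end{equation}

For a power series $g$ over $\Q_p$ whose coefficients tend to $0$, define
$$
L_k(g)=\sum_{i=0}^k\sum_{l=0}^{r-1}c_{i,l}\frac{g^{(l)}(i)}{l!}.
$$
Then $L_k(t^m)$ is the sum of the residues of $t^m\Phi(t)$ at $0,\dots,k$, which is the coefficient of $t^{-m-1}$ in the expansion of $\Phi$ at infinity. Put $m_k=r(k+1)-1$. That expansion is
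$$
\Phi(t)=k!^r\,t^{-m_k-1}\prod_{i=1}^k(1-i/t)^{-r}=k!^r\sum_{s\ge0}h_s t^{-m_k-1-s},
$$
where $h_s\in\Z$ and $h_0=1$. So $L_k(t^m)=0$ for $m<m_k$, and $L_k(t^{m_k+s})=k!^rh_s$ for $s\ge0$.

We apply $L_k$ to $g(t)=G(zt)$, where
$$
G(y)=(1+y)^{r-1}\log(1+y)=\sum_{m\ge0}\gamma_my^m,
$$
and we set $\mu_k=d_rd_w^{r-1}L_k(g)$.

Let us first write $\mu_k$ as a linear form. From $1+(i+y)z=(1+iz)\bigl(1+\frac{zy}{1+iz}\bigr)$ we get
$$
\frac{g^{(l)}(i)}{l!}=z^l(1+iz)^{r-1-l}\left(\binom{r-1}{l}\lambda_i+\gamma_l\right)\qquad(0\le l<r).
$$
We have $\gamma_0=0$, and for $l<r$ we have $d_r\gamma_l\in\Z$ and $|\gamma_l|\le2^r$. Together with \eqref{EqC}, this shows that $\mu_k$ has the required shape with integer coefficients. Each coefficient is a sum of at most $r(w+1)$ terms, and by \eqref{EqParam} we obtain
$$
|b_{k,i}|\le r(w+1)\cdot4^{r+wr}\cdot 8^{wr}\cdot2^r\bigl((w+1)z\bigr)^{r-1}\le 2^{4r+6wr}z^r\le (2^{10w}aq)^r\le q^{2r}.
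$$

Next we compute the valuation of
\begin{equation}\label{EqSeries}
L_k(g)=k!^r\sum_{s\ge0}h_s\gamma_{m_k+s}z^{m_k+s}.
\end{equation}
Since $G^{(r)}(y)=(r-1)!/(1+y)$, for $m\ge r$ we have
$$
\gamma_m=\pm\frac{(r-1)!}{m(m-1)\cdots(m-r+1)}.
$$
The factors in the denominator form a complete set of residues modulo $r$. As $r$ is a power of $p$, the factors not divisible by $r$ have total valuation $v((r-1)!)$. Therefore $v(\gamma_m)=-v(r\lfloor m/r\rfloor)$. In particular $v(\gamma_{m_k})=-v(rk)$, and for $s\ge1$ we get
$$
v(\gamma_{m_k+s}z^s)-v(\gamma_{m_k})\ge v(q^s)-v\bigl(\lfloor (m_k+s)/r\rfloor\bigr)>0,
$$
because $\lfloor (m_k+s)/r\rfloor\le w+s<q^s$. Thus the term $s=0$ in \eqref{EqSeries} has strictly smaller valuation than all the others. Using $v(d_r)=v(r)$, we conclude that $\mu_k\neq0$ and
$$
N(\mu_k)=N\!\left(d_w^{r-1}\,k!^r/k\right)\cdot q^{r(k+1)-1}.
$$
It follows that $q^{2r-1}\le N(\mu_1)\le4^{wr}q^{2r-1}\le q^{3r}$ and that $N(\mu_w)\ge q^{rw}$. For $k<w$, the ratio $N(\mu_{k+1})/N(\mu_k)$ equals $N(k(k+1)^{r-1})\,q^r$, which lies between $q^r$ and $(wq)^r\le q^{2r}$.
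\end{proof}

The next lemma replaces the box principle. The exponents are positive, and their size is a bounded power of the $w$-th root of the modulus.

\begin{lemma}\label{LemmaCover}
For every $\xi\in1+q\Z_p$ there are integers $e_1,\dots,e_w$ with $q^{10r}\le e_i\le q^{11r}$ and
$$
\prod_{i=1}^w(1+iz)^{e_i}\equiv\xi\pmod{q^{rw}}.
$$
\end{lemma}

\begin{proof}
All congruences in this proof are modulo $q^{rw}\Z_p$. Put $Q=q^{5r}$ and $\mu_0=z$. By Lemma \ref{LemmaForms} we have a chain of subgroups
$$
z\Z_p=\mu_0\Z_p\supseteq\mu_1\Z_p\supseteq\cdots\supseteq\mu_w\Z_p,
$$
the last of which is contained in $q^{rw}\Z_p$. The quotient $\mu_k\Z_p/\mu_{k+1}\Z_p$ is cyclic with generator $\mu_k$. Its order is at most $q^{3r}$ if $k=0$, and at most $q^{2r}$ otherwise. Hence every $\theta\in z\Z_p$ is congruent to $\sum_{k=0}^{w-1}t_k\mu_k$ for some integers $0\le t_0<q^{3r}$ and $0\le t_k<q^{2r}$ ($k\ge1$). Expanding the $\mu_k$ and using $wq^{4r}\le Q$, we find that
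\begin{equation}\label{EqCover}
\theta\equiv x_0z+\sum_{i=1}^wx_i\lambda_i\qquad\mbox{for some }x_0,\dots,x_w\in\Z\cap[-Q,Q].
\end{equation}

We must remove the term $x_0z$. Applying \eqref{EqCover} to $(Q+1)z$ gives an integer $m$ with $1\le m\le 2Q+1$ and integers $|y_i|\le Q$ such that
$$
mz\equiv\sum_{i=1}^wy_i\lambda_i.
$$
Now let $\theta\in z\Z_p$ be arbitrary. Since $z\Z_p=\lambda_1\Z_p$, we can write $\theta=t\lambda_1+m\theta'$ with an integer $0\le t<m$ and with $\theta'\in z\Z_p$. Applying \eqref{EqCover} to $\theta'$ gives
$$
\theta\equiv t\lambda_1+\sum_{i=1}^w(mx_i+x_0y_i)\lambda_i.
$$
So every element of $z\Z_p$ is congruent to an integer combination of $\lambda_1,\dots,\lambda_w$ with coefficients of absolute value at most $3Q^2+3Q\le6Q^2$.

We use this for $\theta=\log\xi-7Q^2(\lambda_1+\dots+\lambda_w)$. It gives $\log\xi\equiv\sum e_i\lambda_i$ with $Q^2\le e_i\le13Q^2\le q^{11r}$, and the lemma follows by exponentiating.
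\end{proof}

We can now answer Question \ref{QLog}.

\begin{theorem}\label{ThmMain1}
Let $f\in\Z[x]$ be separable of degree $d\ge2$, and suppose that $f$ has a rational root. There is $c=c(f)>0$ such that infinitely many positive integers $n$ satisfy
$$
\rad(f(n))<n^{d-1}\exp\left(-c(\log\log n)^2\right).
$$
For $f=x(x+1)$ one can take $c=1/4000$.
\end{theorem}

\begin{proof}
By Gauss's lemma, $f=(ax+b)f_1$ with integers $a\ge1$ and $b$, and with $f_1\in\Z[x]$ non-constant. The polynomial $f_1$ has a root modulo infinitely many primes. Choose such a prime $p$ for which $f$ remains separable of degree $d$ modulo $p$. Then $p\nmid a$, Hensel's lemma gives a root $\beta\in\Z_p$ of $f_1$, and $a\beta+b$ is a unit of $\Z_p$. When $f=x(x+1)$ we can take $a=1$, $b=0$, $p=2$ and $\beta=-1$.

Let $w,q,r$ be as in \eqref{EqParam} and let $z=aq$. Choose an integer $1\le y\le z$ with
$$
y\equiv b\pmod a\qquad\mbox{and}\qquad y\equiv a\beta+b\pmod q.
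$$
Then $\xi=(a\beta+b)/y$ belongs to $1+q\Z_p$. Let $u=\prod_{i=1}^w(1+iz)^{e_i}$ be the integer provided by Lemma \ref{LemmaCover} for this $\xi$. As $u\equiv1\pmod a$, the number
$$
n=\frac{yu-b}{a}
$$
is an integer. By construction $u$ divides $an+b$. Also $n\equiv\beta\pmod{q^{rw}}$, so $q^{rw}$ divides $f_1(n)$. Thus
\begin{equation}\label{EqDiv}
uq^{rw}\mid f(n).
\end{equation}

As $q^r\to\infty$, both $u$ and $n$ tend to infinity. So for large $q^r$ we have $f(n)\ne0$ and $0<n\le2qu\le q^ru$, whence
\begin{equation}\label{EqLarge}
uq^{rw}\ge n\,q^{r(w-1)}.
\end{equation}
Moreover $1+iz\le(w+1)aq\le q^2$ for $i\le w$, and therefore
\begin{equation}\label{EqHeight}
\log n\le\log(2q)+2wq^{11r}\log q\le q^{12r}.
\end{equation}

Now take $r=p$, let $q$ be the least power of $p$ with $q\ge2^{10w}a$, and let $w\to\infty$. Then $\log q=10w\log2+O_f(1)$. From \eqref{EqDiv} and \eqref{EqLarge} we get
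$$
\rad(f(n))\le\frac{|f(n)|}{uq^{rw}}\cdot p\prod_{i=1}^w(1+iz)\ll_f n^{d-1}q^{-p(w-1)}\bigl((w+1)aq\bigr)^w.
$$
Taking logarithms,
$$
\log\frac{\rad(f(n))}{n^{d-1}}\le-(p-1+o(1))\,w\log q=-\frac{p-1+o(1)}{10\log2}(\log q)^2.
$$
By \eqref{EqHeight} we have $\log q\ge(\log\log n)/(12p)$. Since $1440\log2<1000$, the theorem holds with $c=(p-1)/(1000p^2)$. For $p=2$ this is $1/4000$.
\end{proof}

Cochrane and Dressler \cite{CD} showed that, under the $abc$ conjecture, positive integers $A<C$ with the same prime factors satisfy $C-A\gg_\epsilon A^{1/2-\epsilon}$. Here too the factor $A^\epsilon$ cannot be replaced by a power of the logarithm.

\begin{corollary}\label{CoroGap}
There are infinitely many pairs of positive integers $A<C$ with the same prime factors and
$$
C-A<\sqrt A\,\exp\left(-10^{-4}(\log\log A)^2\right).
$$
\end{corollary}

\begin{proof}
Take a large $n$ satisfying \eqref{EqMain}, and put $R=\rad(n(n+1))$, $A=Rn$ and $C=R(n+1)$. Both $A$ and $C$ have radical $R$, and $C-A=\sqrt{A}\sqrt{R/n}$. As $n\le A\le n^2$, we have $\log\log A\sim\log\log n$, and the result follows from \eqref{EqMain}.
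\end{proof}

Keeping the rank fixed, we obtain a lower bound for the error term in \eqref{EqMahler}.

\begin{theorem}\label{ThmMain2}
Let $f$ be as in Theorem \ref{ThmMain1}. For every $A>0$ there is a finite set of primes $S$ such that $[f(n)]_S\ge n(\log n)^A$ for infinitely many positive integers $n$.
\end{theorem}

\begin{proof}
In the construction from the proof of Theorem \ref{ThmMain1}, fix $w\ge12A+1$ and fix $q$. Let $S$ be the set of primes dividing $p\prod_{i=1}^w(1+iz)$, and let $r\to\infty$ through powers of $p$. By \eqref{EqDiv}, \eqref{EqLarge} and \eqref{EqHeight} we have
$$
[f(n)]_S\ge uq^{rw}\ge n\,q^{r(w-1)}\ge n(\log n)^{(w-1)/12}.\qedhere
$$
\end{proof}

\section{Arbitrary polynomials and few primes}\label{SecIrr}

The construction above needs a rational root, and it uses many primes. If we give up the rate, both requirements can be relaxed by means of Furstenberg's theorem (Theorem IV.1 in \cite{Furstenberg}): \emph{Let $p$ and $\ell$ be distinct primes. A closed subset of $\R/\Z$ which is mapped into itself under multiplication by $p$ and by $\ell$ is either all of $\R/\Z$ or a finite set of torsion points.}

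\begin{lemma}\label{LemmaF}
Let $p\ne\ell$ be primes. Let $\beta\in\Z_p$ and $\beta'\in\Z_\ell$, and suppose that they are not one and the same rational number. For every $\epsilon\in(0,1)$ there are infinitely many positive integers $\nu$ such that, for some positive integers $s$ and $t$,
$$
\nu\equiv\beta\pmod{p^s},\qquad\nu\equiv\beta'\pmod{\ell^t},\qquad\nu<\epsilon\,p^s\ell^t.
$$
\end{lemma}

\begin{proof}
Let $\nu(s,t)$ be the solution of the two congruences in $[0,p^s\ell^t)$, and let $x(s,t)$ be the class of $\nu(s,t)/(p^s\ell^t)$ in $\R/\Z$. Then
\begin{equation}\label{EqShift}
p\cdot x(s+1,t)=x(s,t)=\ell\cdot x(s,t+1).
\end{equation}
Let $X$ be the set of limits of convergent sequences $x(s_j,t_j)$ with $s_j,t_j\to\infty$. It is closed and non-empty, and by \eqref{EqShift} it is mapped into itself by $p$ and by $\ell$.

Suppose that $DX=\{0\}$ for some integer $D\ge1$. Let $\delta(s,t)\in(-1/2,1/2]$ represent $Dx(s,t)$. By compactness, $\delta(s,t)\to0$ as $\min\{s,t\}\to\infty$. So for large $s$ and $t$, the relations \eqref{EqShift} give the equalities of real numbers
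$$
p\,\delta(s+1,t)=\delta(s,t)=\ell\,\delta(s,t+1).
$$
Hence the integer $m=p^s\ell^t\delta(s,t)$ is the same for all large $s$ and $t$. It satisfies $m\equiv D\nu(s,t)\pmod{p^s\ell^t}$. Letting $s,t\to\infty$ gives $\beta=m/D$ and $\beta'=m/D$, contrary to hypothesis.

By Furstenberg's theorem, $X=\R/\Z$. A sequence $x(s_j,t_j)$ converging to $\epsilon/2$ gives the required integers.
\end{proof}

\begin{theorem}\label{ThmAll}
Let $f\in\Z[x]$ be separable of degree $d\ge2$. There is a set $S$ of two primes such that $[f(n)]_S/n$ is unbounded as $n\to\infty$. In particular,
$$
\liminf_{n\to\infty}\frac{\rad(f(n))}{n^{d-1}}=0,
$$
so \eqref{EqLG} fails with $\epsilon=0$.
\end{theorem}

\begin{proof}
If $f$ has an irreducible factor of degree at least $2$, choose primes $p\ne\ell$ such that this factor has roots $\beta\in\Z_p$ and $\beta'\in\Z_\ell$. Otherwise, let $\beta$ and $\beta'$ be distinct rational roots of $f$, and let $p\neq\ell$ be primes not dividing their denominators. Put $S=\{p,\ell\}$. The integers $\nu$ of Lemma \ref{LemmaF} satisfy $p^s\ell^t\mid f(\nu)$, so $[f(\nu)]_S>\nu/\epsilon$ once $f(\nu)\neq 0$. The last assertion follows from $\rad(f(\nu))\le p\ell\,|f(\nu)|/[f(\nu)]_S$.
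\end{proof}

Lemma \ref{LemmaF} can also be applied to an exponent.

\begin{theorem}\label{ThmThree}
The relation \eqref{EqErdos} holds for every finite set $S$ of at least three primes.
\end{theorem}

\begin{proof}
Let $p_0,p,\ell$ be distinct elements of $S$. Let $g>1$ be a power of $p_0$ with $g\equiv1\pmod{p^2\ell^2}$, and put $y=1+p_0(g-1)$. Let $\beta$ and $\beta'$ be the values of $-\log y/\log g$ in $\Q_p$ and in $\Q_\ell$. They are integral, since $g-1$ divides $y-1$. They are irrational, since $y$ and $g$ are coprime integers greater than $1$.

Take $\nu,s,t$ from Lemma \ref{LemmaF} and set $n=yg^\nu-1$. In $\Q_p$ we have $\log(n+1)=(\nu-\beta)\log g$, so $p^s$ divides $n$. In the same way $\ell^t$ divides $n$. Since $g^\nu$ divides $n+1$, and since $\log n\le\nu\log(yg)$ for real logarithms, we obtain
$$
\frac{[n(n+1)]_S}{n\log n}\ge\frac{p^s\ell^t}{\nu\,y\log(yg)}>\frac{1}{\epsilon\,y\log(yg)}.
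$$
This holds for infinitely many $n$, and $\epsilon$ is arbitrary.
\end{proof}

This argument uses two primes in the modulus, and it does not decide Erd\H{o}s's original case $S=\{2,3\}$.

We also have not determined the true size of the error term for consecutive integers. The probabilistic reasoning of \cite{RST} suggests that $n/\rad(n(n+1))$ is infinitely often as large as $\exp((\log n)^{1/2+o(1)})$, and \eqref{EqMain} falls well short of this. The limitation comes from the bound for the coefficients in Lemma \ref{LemmaForms}, which is exponential in $w$ and so confines us to rank $O(\log\log n)$. That rank is nevertheless enough to exclude every power of $\log n$.

\begin{thebibliography}{99}

\bibitem{ABHS} E. Alvarez-Salazar, A. Barrios, C. Henaku, S. Soller, \emph{On $abc$ triples of the form $(1,c-1,c)$}. Preprint (2023). arXiv:2301.01376.

\bibitem{Bright} C. Bright, \emph{A new lower bound in the $abc$ conjecture}. Canad. Math. Bull. 67 (2024), 369--378.

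\bibitem{BEG} Y. Bugeaud, J.-H. Evertse, K. Gy\H{o}ry, \emph{$S$-parts of values of univariate polynomials, binary forms and decomposable forms at integral points}. Acta Arith. 184 (2018), 151--185.

\bibitem{Chud} G. Chudnovsky, \emph{Linear forms in logarithms of rational numbers: an ineffective measure with the best possible exponent}. Preprint (2026). arXiv:2611.30820.

\bibitem{CD} T. Cochrane, R. Dressler, \emph{Gaps between integers with the same prime factors}. Math. Comp. 68 (1999), 395--401.

\bibitem{Erdos} P. Erd\H{o}s, \emph{Problems and results on number theoretic properties of consecutive integers and related questions}. Proceedings of the Fifth Manitoba Conference on Numerical Mathematics (1976), 25--44. See also Problem 933 at erdosproblems.com.

\bibitem{vF} M. van Frankenhuysen, \emph{A lower bound in the $abc$ conjecture}. J. Number Theory 82 (2000), 91--95.

\bibitem{Furstenberg} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}. Math. Systems Theory 1 (1967), 1--49.

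\bibitem{Granville} A. Granville, \emph{$ABC$ allows us to count squarefrees}. Internat. Math. Res. Notices 1998, no. 19, 991--1009.

\bibitem{Lang} S. Lang, \emph{Old and new conjectured Diophantine inequalities}. Bull. Amer. Math. Soc. 23 (1990), 37--75.

\bibitem{Langevin} M. Langevin, \emph{Cas d'\'egalit\'e pour le th\'eor\`eme de Mason et applications de la conjecture $(abc)$}. C. R. Acad. Sci. Paris S\'er. I Math. 317 (1993), 441--444.

\bibitem{Mahler} K. Mahler, \emph{Perfect systems}. Compositio Math. 19 (1968), 95--166.

\bibitem{MM} G. Martin, W. Miao, \emph{$abc$ triples}. Funct. Approx. Comment. Math. 55 (2016), 145--176.

\bibitem{RT} G. Rhin, P. Toffin, \emph{Approximants de Pad\'e simultan\'es de logarithmes}. J. Number Theory 24 (1986), 284--297.

\bibitem{RST} O. Robert, C. Stewart, G. Tenenbaum, \emph{A refinement of the $abc$ conjecture}. Bull. London Math. Soc. 46 (2014), 1156--1166.

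\bibitem{Roy} D. Roy, \emph{Diophantine approximation with sign constraints}. Monatsh. Math. 173 (2014), 417--432.

\bibitem{Schmidt} W. Schmidt, \emph{Two questions in Diophantine approximation}. Monatsh. Math. 82 (1976), 237--245.

\bibitem{ST} C. Stewart, R. Tijdeman, \emph{On the Oesterl\'e--Masser conjecture}. Monatsh. Math. 102 (1986), 251--257.

\end{thebibliography}
\end{document}
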